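\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\title{The maximal anti-Ramsey function of the seven-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $f(n,e,H)$ be the smallest number of colors with which some graph with $n$ vertices and at least $e$ edges can be edge-colored so that all its copies of $H$ are rainbow. Buci\'c, Chen, and Ma found the asymptotics of $f(n,e,C_{2k+1})$ for all $e>n^2/4$ when $k\ge4$, and Shahab proved that $f(n,\lfloor n^2/4\rfloor+1,C_7)=(1/8+o(1))n^2$. We treat the seven-cycle at every density. If $e=(1/2-3u^2+4u^3)n^2$ with $0<u<1/2$, then
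\[
 f(n,e,C_7)=e-u^3n^2+O(n^{3/2}),
\]
and the error is $O(n)$ when $u$ stays away from $1/2$. At every density strictly between $1/4$ and $1/2$, this is less than the value for longer odd cycles. We also find $f(n,\lfloor n^2/4\rfloor+1,C_7)$ exactly for all large $n$. The lower bounds come from a fractional matching of vertices with almost disjoint neighborhoods. They use neither computation nor the regularity lemma.
\end{abstract}
\maketitle

\section{Introduction}
A copy of $H$ in an edge-colored graph is \emph{rainbow} if no color appears on it twice. Write $r_H(G)$ for the least number of colors in an edge-coloring of $G$ that makes all copies of $H$ rainbow. In the notation of~\cite{BCM}, the maximal anti-Ramsey function of Burr, Erd\H{o}s, Graham, and S\'os~\cite{BEGS} is
\[
 f(n,e,H)=\min\{r_H(G):|V(G)|=n,\ e(G)\ge e\}.
\]
Copies may have chords, and colorings may be improper. Passing to a subgraph never increases $r_H$, so the minimum is attained by a graph with exactly $e$ edges.

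For an odd cycle the problem begins at $e=\lfloor n^2/4\rfloor+1$. It was conjectured in~\cite{BEGS} that the value there is $(1/8+o(1))n^2$ for each $C_{2k+1}$ with $k\ge3$ (Erd\H{o}s Problem \#809). Buci\'c, Chen, and Ma~\cite[Theorem~1.2]{BCM} proved this for $k\ge4$ in the stronger form
\begin{equation}\label{eq:bcm}
 f(n,e,C_{2k+1})=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+o(n^2)
 \qquad\left(\frac{n^2}4<e\le\binom n2\right),
\end{equation}
where two disjoint cliques give the upper bound. Shahab~\cite[Theorem~1.1]{Shahab} then proved the conjecture for $C_7$ with a computer-assisted flag-algebra argument. Above the threshold, his method gives the lower bound $3e/2-n^2/4-o(n^2)$ for graphs of minimum degree at least $(1/3+\gamma)n$, with $\gamma>0$ fixed~\cite[Proposition~8.2]{Shahab}. We determine $f(n,e,C_7)$ asymptotically in the whole range, and exactly at the threshold.

The polynomial $m(u)=1/2-3u^2+4u^3$ decreases from $1/2$ to $1/4$ on $[0,1/2]$. Define a decreasing function $\psi:[1/4,1/2]\to[0,1/8]$ by
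\[
 \psi(m(u))=u^3\qquad(0\le u\le1/2).
\]

\begin{theorem}\label{thm:main}
Uniformly for $n^2/4<e\le\binom n2$,
\[
 f(n,e,C_7)=e-\psi\left(\frac e{n^2}\right)n^2
 +O\left(\frac{n^2}{\sqrt{e-n^2/4+n}}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
For all sufficiently large $n$,
\[
 f\left(n,\left\lfloor n^2/4\right\rfloor+1,C_7\right)
 =\left\lfloor\frac{n^2}4\right\rfloor+1-\binom{\lceil n/2\rceil-1}2 .
\]
This equals $n(n+6)/8$ for even $n$ and $(n+1)(n+3)/8$ for odd $n$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} comes from five cliques joined along a path. The one in Theorem~\ref{thm:exact} comes from two cliques with a common vertex. Both theorems imply Shahab's theorem, and their proofs do not use it. The first also separates $C_7$ from all longer odd cycles.

\begin{corollary}\label{cor:different}
For fixed $m\in(1/4,1/2)$ we have $f(n,\lfloor mn^2\rfloor,C_7)=(m-\psi(m))n^2+O_m(n)$, and
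\[
 m-\psi(m)<\frac m2+\frac12\sqrt{m-\frac14}.
\]
Thus~\eqref{eq:bcm} fails for $k=3$ at every such density.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. Put $p=1/2-\sqrt{m-1/4}$ and $v^3=p^2/2$. The right side of the inequality is $m-v^3$. Since $0<p<1/2$, the AM--GM inequality gives $p^2+p/2+p/2>3v^2$. Hence $1/2-m=p-p^2>3v^2-4v^3$. So $m<m(v)$ and $\psi(m)>v^3$.
\end{proof}

\subsection{Outline of the proof}
Two edges \emph{conflict} if some $C_7$ contains both. As in~\cite{Shahab}, most conflicts are found by joining the ends of two edges by paths of lengths two and three. We use robust path connections in the graph itself, in the manner of~\cite{BCM}, so no cleaning step is required.

For a coloring with $r$ colors we bound the \emph{saving} $e(G)-r$ from above. We take a maximum fractional matching in the auxiliary graph of vertex pairs with few common neighbors. Each matched pair forces about $n$ nonedges. The matching also yields a partition of the kind used by Nemhauser and Trotter~\cite{NT}, often called a crown decomposition. Outside a controlled set of edges, a color can repeat only on edges whose ends in a specified part are far apart, and far vertices force further nonedges. The main step, Proposition~\ref{prop:crown}, balances these two effects. It leads to numbers $p,z\ge0$ with $p+z<n/2$ such that
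\[
 e(G)\le\frac{n^2}2-p(n-p)-z^2+O(n),\qquad e(G)-r\le\frac{p(p+z)}2+O(n).
\]
Optimizing over $p$ and $z$ produces $\psi$.

This argument needs the surplus $e(G)-n^2/4$ to exceed a constant multiple of $n$. Deleting vertices of small degree, as in~\cite{BCM,Shahab}, either creates such a surplus or leaves minimum degree close to $n/2$. In the latter case we show that a graph with $n^2/8+O(n)$ colors has a cut vertex.

Sections~\ref{sec:links}--\ref{sec:density} prove the lower bound for large surplus. Section~\ref{sec:degree} treats large minimum degree. Section~\ref{sec:completion} combines the two and gives the constructions.

\section{Linked vertices and weighted packings}\label{sec:links}
Throughout, $G$ is a graph on a set $V$ of $n$ vertices. A coloring is \emph{valid} if conflicting edges receive different colors. Implied constants are absolute except in Section~\ref{sec:degree}.

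\subsection{Links}
\begin{definition}
Distinct vertices $x,y$ are \emph{$2$-linked} if they have at least $16$ common neighbors, and \emph{separated} otherwise. They are \emph{$3$-linked} if there are eight pairwise disjoint edges $st$ with $s\in N(x)$ and $t\in N(y)$. They are \emph{far} if they are neither $2$-linked nor $3$-linked.
\end{definition}

\begin{lemma}[Links]\label{lem:links}
Let $x,y$ be distinct vertices.
\begin{enumerate}
\item If $x,y$ are $j$-linked, where $j\in\{2,3\}$, then they are joined by a path of length $j$ avoiding any five other prescribed vertices.
\item If $x$ has nine neighbors, each equal or $2$-linked to $y$, then $x,y$ are $3$-linked.
\item If $x,y$ are $3$-linked, then disjoint edges $xa,yb$ conflict whenever $a,b$ have a common neighbor outside these edges, and in particular whenever $a,b$ are $2$-linked.
\item If $x,y$ are not $3$-linked, there is a set $S$ of at most $14$ vertices such that no edge joins $N(x)\setminus S$ to $N(y)\setminus S$.
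\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear for $j=2$. For $j=3$, one of the eight edges avoids $x$, $y$, and the prescribed vertices. For (ii), take eight of the neighbors, $s_1,\dots,s_8\ne y$, and greedily choose distinct $t_i\in N(s_i)\cap N(y)$ outside $\{s_1,\dots,s_8\}$. At most $14$ candidates are excluded at each step. Part (iii) follows from (i). For (iv), take the vertices of a maximal family of disjoint edges between $N(x)$ and $N(y)$.
\end{proof}

\subsection{Matchings and packings}
For nonnegative functions $g,h$ on $V$ write $g(S)=\sum_{v\in S}g(v)$, $|g|=g(V)$, and $d_g(v)=g(N(v))$. Put
\[
 e(g,h)=\sum_vg(v)d_h(v),\qquad e(g)=\frac12e(g,g),\qquad \bar e(g)=\frac12|g|^2-e(g).
\]
Then $e(g+h)=e(g)+e(g,h)+e(h)$. A \emph{weighting} is a function $V\to[0,1]$, and sets are identified with their indicator functions.

A \emph{matching} will always mean an assignment of amounts $\pi_{xy}\ge0$ to the separated pairs whose \emph{load} $\lambda(x)=\sum_y\pi_{xy}$ is at most one at every vertex. Its \emph{size} is the sum of the amounts. If $x,y$ are separated and $h$ is a weighting, then $d_h(x)+d_h(y)\le|h|+15$. So a matching of size $\ell$ and load $\lambda$ satisfies
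\begin{equation}\label{eq:matching}
 e(\lambda,h)\le\ell(|h|+15).
\end{equation}

A \emph{far set} is a set of at least two pairwise far vertices. A \emph{packing} for a pair of weightings $(g,h)$ assigns amounts $a_K\ge0$ to the far sets $K$, subject to
\begin{equation}\label{eq:capacity}
 \sum_{K\ni x}a_K\le g(x)d_h(x)\qquad(x\in V).
\end{equation}
Its \emph{value} is $\sum_K(|K|-1)a_K$, and $\sigma(g,h)$ denotes the largest value of a packing.

If the constraints~\eqref{eq:capacity} are violated by a total of $\gamma$, they can be \emph{repaired} at a loss of at most $\gamma$ in value. To do so at $x$, move the excess amount from sets $K\ni x$ to the sets $K\setminus\{x\}$, and discard singletons.

\section{The crown inequality}\label{sec:crown}
We begin with packings that use all the available capacity.

\begin{lemma}[Saturated packings]\label{lem:saturated}
Suppose that a packing for $(g,h)$ has value $\sigma$ and satisfies~\eqref{eq:capacity} with equality at every vertex. Then there is $z\ge0$ with
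\[
 z^2\le\bar e(g)+\bar e(h)-e(g,h)+O(n),\qquad
 \sigma-\bar e(g)\le\frac12|g|z+O(n).
\]
\end{lemma}
\begin{proof}
Summing the equalities gives
\begin{equation}\label{eq:twosigma}
 e(g,h)=\sum_K|K|a_K\le2\sigma.
\end{equation}
Cut each $K$ with $a_K>0$ into \emph{blocks}, all of size four except the last, which has between one and four vertices. The last block $J$ receives credit $s_J=|J|-1$, and the others receive credit $s_J=4$. Each block inherits the amount $a_J=a_K$, and blocks from different sets are regarded as different. Then $\sum_Ja_Js_J=\sigma$, and every block satisfies
\begin{equation}\label{eq:credit}
 s_J\le\binom{|J|}2,\qquad 8s_J^2\le|J|^3(|J|-1).
\end{equation}
Let $\rho_J(x)=d_h(x)$ and $\alpha_J(x)=1/d_h(x)$ for $x\in J$, and let both functions vanish elsewhere. By~\eqref{eq:capacity}, these degrees are positive and
\begin{equation}\label{eq:dominate}
 \sum_Ja_J\alpha_J\le g.
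\end{equation}
Write $\Pi(\alpha)=\sum_{\{x,y\}}\alpha(x)\alpha(y)$, the sum being over pairs of distinct vertices.

Let $X_J$ be the set of vertices with at least two neighbors in $J$, so $|X_J|\le90$. Remove $X_J$ and the sets given by Lemma~\ref{lem:links}(iv) for the pairs in $J$. What remains of the neighborhoods of the vertices of $J$ is a family of disjoint sets with no edges between them. Hence
\[
 \Pi(\rho_J)\le\mu^2:=\bar e(h)+c_1n
\]
for an absolute constant $c_1>0$, where we take $\mu>0$. The Cauchy--Schwarz inequality gives $\Pi(\alpha_J)\Pi(\rho_J)\ge\binom{|J|}2^2$ and $(|J|-1)|\alpha_J|^2\ge2|J|\,\Pi(\alpha_J)$. With~\eqref{eq:credit}, we obtain
\begin{equation}\label{eq:block}
 \sqrt{\Pi(\alpha_J)}\ge s_J/\mu,\qquad|\alpha_J|\ge2s_J/\mu.
\end{equation}
The second inequality and~\eqref{eq:dominate} show that $\sigma\le\mu|g|/2$.

Next take two blocks $J,J'$, possibly equal. Each vertex of $J\setminus X_{J'}$ has at most one neighbor in $J'$, and each vertex of $J'\setminus X_J$ has at most one neighbor in $J$. Writing $\|\cdot\|$ for the Euclidean norm, we therefore have
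\[
 e(\alpha_J,\alpha_{J'})\le\|\alpha_J\|\|\alpha_{J'}\|
 +|\alpha_J|\,\alpha_{J'}(X_J)+|\alpha_{J'}|\,\alpha_J(X_{J'}).
\]
Since $|\alpha|^2=\|\alpha\|^2+2\Pi(\alpha)$, the Cauchy--Schwarz inequality and~\eqref{eq:block} give
\[
 |\alpha_J||\alpha_{J'}|-\|\alpha_J\|\|\alpha_{J'}\|
 \ge2\sqrt{\Pi(\alpha_J)\Pi(\alpha_{J'})}\ge2s_Js_{J'}/\mu^2.
\]
Multiply by $a_Ja_{J'}$ and sum. By~\eqref{eq:dominate}, each of the two error terms contributes at most $\sum_Ja_J|\alpha_J|\,g(X_J)\le90n$. The bilinear form $|\alpha||\alpha'|-e(\alpha,\alpha')$ has nonnegative coefficients, so~\eqref{eq:dominate} also gives $2\bar e(g)\ge2\sigma^2/\mu^2-180n$. Thus $\sigma\le\mu\beta$, where $\beta=\sqrt{\bar e(g)+90n}$.

Put $z=\max\{\mu-\beta,0\}$ and $\theta=\min\{\beta,|g|/2\}$. We have shown that $\sigma\le\mu\theta$, and so
\[
 \sigma-\beta^2\le\theta(\mu-\beta)\le\frac12|g|z.
\]
Finally, $z^2\le\mu^2+\beta^2-2\sigma\le\mu^2+\beta^2-e(g,h)$ by~\eqref{eq:twosigma}.
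\end{proof}

A matching lets us reduce an arbitrary packing to a saturated one.

\begin{proposition}[Crown inequality]\label{prop:crown}
Let $P,U$ be disjoint vertex sets, and let $\pi$ be a matching supported on pairs between them. Let $g_0$ be its load on $P$. Let $h_0$ be a weighting supported on $U$ that is at least the load of $\pi$ there. Then for some $z\ge0$,
\begin{align*}
 e(g_0+h_0)&\le\frac12\bigl(|g_0|^2+|h_0|^2\bigr)-z^2+O(n),\\
 e(g_0)+\sigma(g_0,h_0)&\le\frac12|g_0|\bigl(|g_0|+z\bigr)+O(n).
\end{align*}
\end{proposition}
\begin{proof}
For a matching $\pi'\le\pi$, obtain $g,h$ from $g_0,h_0$ by subtracting the load of $\pi-\pi'$ on $P$ and on $U$, respectively. By compactness, we may choose $\pi'$ and a packing for $(g,h)$, of value $\sigma$, so as to maximize
\[
 \sigma-\bar e(g)-16|g|.
\]
We claim that this packing is saturated. Suppose that~\eqref{eq:capacity} is strict at $x$. Then $g(x)>0$, so $\pi'_{xv}>0$ for some $v\in U$. Decrease $\pi'_{xv}$ by a small $\xi>0$. The constraint at $x$ still holds. The others are violated by at most $\xi d_g(v)$ in total, and repairing them costs at most this much. Meanwhile $\bar e(g)$ decreases by $\xi(|g|-d_g(x))-\xi^2/2$, and $|g|$ decreases by $\xi$. Since $d_g(x)+d_g(v)\le|g|+15$, the objective grows by at least $\xi-\xi^2/2>0$. This proves the claim.

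Take $z$ from Lemma~\ref{lem:saturated}. Comparison with the choice $\pi'=\pi$ gives
\[
 \sigma(g_0,h_0)-\bar e(g_0)\le\sigma-\bar e(g)+16n\le\frac12|g_0|z+O(n),
\]
which is the second inequality. For the first, let $\pi-\pi'$ have size $\ell$ and load $\lambda$. By Lemma~\ref{lem:saturated} and~\eqref{eq:matching},
\begin{align*}
 e(g_0+h_0)&=e(g+h)+e(\lambda,g+h+\lambda/2)\\
 &\le\frac12\bigl(|g|^2+|h|^2\bigr)-z^2+\ell\bigl(|g|+|h|+\ell\bigr)+O(n).
\end{align*}
Now substitute $|g_0|=|g|+\ell$ and $|h_0|=|h|+\ell$.
\end{proof}

\section{From colorings to the density bound}\label{sec:density}
\subsection{The decomposition}
Let $\tau$ be the largest size of a matching. A vertex is \emph{exposed} by a matching if its load is less than one.

\begin{lemma}[Crown decomposition]\label{lem:decomposition}
There are a matching $\pi$ of size $\tau$ and a partition $V=A\sqcup B\sqcup C$ with the following properties, where $W=A\cup C$.
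\begin{enumerate}
\item Each vertex of $A$ is $2$-linked to all other vertices of $W$ and has at least nine neighbors in $W$.
\item No vertex of $B$ is exposed, and each pair of positive amount joins $A$ to $B$ or lies inside $C$.
\item Each exposed vertex of $C$ has degree less than $\tau+9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the set of vertices of degree less than $\tau+9$. Call a matching of size $\tau$ \emph{optimal} if it minimizes the total load on $L$ among such matchings. By averaging, there is an optimal $\pi$ that exposes every vertex exposed by some optimal matching. Let $A$ consist of its exposed vertices outside $L$, and let $B$ consist of the vertices separated from some vertex of $A$.

Let $b\in B$ be separated from $a\in A$. Then $b$ is not exposed, since otherwise $\pi_{ab}$ could be increased. In particular $A\cap B=\varnothing$. If $\pi_{bv}>0$ and $v\ne a$, move a small amount from $bv$ to $ab$. This preserves the size and transfers load from $v$ to $a\notin L$. By optimality $v\notin L$. So the new matching is optimal and exposes $v$, whence $v\in A$.

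With $C=V\setminus(A\cup B)$, this proves (ii). It follows that $|B|\le\tau$, and (i) and (iii) now follow from the definitions.
\end{proof}

Fix this decomposition. Call a vertex \emph{good} if it has at least nine neighbors in $W$, and \emph{attached} if it has at least nine neighbors in $A$. Attached vertices and vertices of $A$ are good. By Lemma~\ref{lem:links}(ii), a good vertex is $3$-linked to all other vertices of $A$, and an attached vertex is $3$-linked to all other vertices of $W$. For $w\in A$, let $U_w$ be the set of attached vertices in $N(w)\cap C$.

\begin{lemma}[Color classes give packings]\label{lem:classes}
Let $U=U_w$ for some $w\in A$, or let $U=\varnothing$ if $A$ is empty. Put $P=C\setminus U$. Every valid coloring with $r$ colors satisfies
\[
 e(G)-r\le e(B)+e(B,C)+e(P)+\sigma(B,A)+\sigma(P,U)+16n.
\]
\end{lemma}
\begin{proof}
Let $E_1$ consist of the edges $vx$ with $v\in A$ and $x$ attached. Let $E_2$ consist of the edges $vx$ with $v\in U$ and $x\in C$ good. At most $e(B)+e(B,C)+e(P)+16n$ edges lie outside $E_1\cup E_2$. We may assume that $E_1\cup E_2$ is nonempty, so $|A|\ge9$.

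First, any two edges $ox,oy\in E_1\cup E_2$ conflict. It suffices to find a path of length five from $x$ to $y$ that avoids $o$. If $x\in W$, choose $v\in A\setminus\{o,x,y\}$. It is $2$-linked to $x$ and $3$-linked to the good vertex $y$, so Lemma~\ref{lem:links}(i) gives the path. The case $y\in W$ is symmetric. If $x,y\in B$, both are attached. They then have distinct neighbors in $A\setminus\{o\}$, and these are $3$-linked.

We now apply Lemma~\ref{lem:links}(iii) to disjoint edges. An edge $vx\in E_1$ conflicts with every disjoint edge $ab$ inside $W$, because $v,a$ are $2$-linked and $x,b$ are $3$-linked. If disjoint edges $vx,v'y\in E_1$ with $x,y\in B$ have the same color, then $x,y$ are far, because $v,v'$ are both $2$-linked and $3$-linked. Suppose finally that disjoint edges $vx,v'y\in E_2$ have the same color. The vertices $v,v'\in U$ are $3$-linked and have the common neighbor $w\notin C$, so again $x,y$ are far. In particular neither $x$ nor $y$ is attached, and $x,y\in P$.

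Thus a color that appears more than once in $E_1\cup E_2$ appears there either only on $A$--$B$ edges or only on $U$--$P$ edges. The ends of these edges in $B$, or in $P$, are distinct and form a far set. Giving amount one to this set for each such color defines packings for $(B,A)$ and $(P,U)$. Their values add up to $|E_1\cup E_2|$ minus the number of colors on $E_1\cup E_2$.
\end{proof}

\subsection{Counting}
\begin{theorem}[Density bound]\label{thm:density}
There is an absolute constant $c\ge1$ such that, if $e(G)>n^2/4+cn$, then every valid coloring with $r$ colors satisfies
\[
 e(G)-r\le\psi\left(\frac{e(G)-cn}{n^2}\right)n^2+cn.
\]
\end{theorem}
\begin{proof}
For $w\in A$, say that a pair inside $C$ is \emph{split} by $w$ if exactly one of its vertices lies in $U_w$. Choose $w$ so that the total amount $k$ of the split pairs is largest, and put $U=U_w$ and $P=C\setminus U$. If $A$ is empty, take $U=\varnothing$ and $k=0$. Write the indicator function of $C$ as
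\[
 g+h+\lambda+\zeta.
\]
Here $g$ and $h$ are the loads of the split pairs on $P$ and on $U$, the function $\lambda$ is the load of the other pairs inside $C$, and $\zeta$ is the remainder. Set $\ell=|B|$, $2\eta=|\lambda|$, and $\iota=|\zeta|$. Then
\[
 |g|=|h|=k,\qquad\tau=\ell+k+\eta,\qquad n=|A|+\ell+2k+2\eta+\iota,\qquad\ell\le|A|.
\]
A separated pair lies inside $U_v$ for at most $15$ vertices $v$, and at most $8n$ edges join $A$ to vertices of $C$ that are not attached. The choice of $w$ therefore gives
\begin{equation}\label{eq:AC}
 e(A,g+h+\lambda)\le|A|k+O(n).
\end{equation}

Put $\Theta=e(A,\zeta)+e(B,C)+e(C)-e(g+h)$. The terms of $\Theta$ that involve $\zeta$ total at most $e(\zeta,V)\le\iota(\tau+9)$, by Lemma~\ref{lem:decomposition}(iii). The other terms are $e(g+h+\lambda,B)$, $e(\lambda,g+h)$, and $e(\lambda)$, and~\eqref{eq:matching} applies to each. Hence
\[
 \Theta\le\iota\tau+(k+\eta)\ell+2\eta k+\eta^2+O(n).
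\]
Define $p=\ell+k+2\eta+\iota$ and $\omega=\eta+\iota/2$. Expanding $p^2$, we find
\begin{equation}\label{eq:theta}
 \frac{\ell^2+k^2}2+\Theta
 \le\frac{p^2}2-\left(\eta^2+\eta\iota+\frac{\iota^2}2+\ell\eta\right)+O(n)
 \le\frac{p^2}2-\omega^2+O(n).
\end{equation}

Apply Proposition~\ref{prop:crown} to $(B,A)$ and to $(g,h)$, and let $z$ be the larger of the two resulting numbers. We have
\[
 e(G)=e(A\cup B)+e(g+h)+e(A,g+h+\lambda)+\Theta
\]
and $|A|+k=n-p$. So the first inequality of the proposition, with~\eqref{eq:AC} and~\eqref{eq:theta}, gives
\begin{equation}\label{eq:edges}
 e(G)\le\frac{(n-p)^2+p^2}2-\omega^2-z^2+O(n)
 =\frac{n^2}4+\left(\frac n2-p\right)^2-\omega^2-z^2+O(n).
\end{equation}
Repairing a packing for $(P,U)$ shows that $\sigma(P,U)\le\sigma(g,h)+e(P,U)-e(g,h)$. Since $e(U)\ge e(h)$, it follows that
\[
 e(B,C)+e(P)+\sigma(P,U)\le e(g)+\sigma(g,h)+\Theta.
\]
Lemma~\ref{lem:classes}, the second inequality of the proposition, and~\eqref{eq:theta} now give
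\begin{equation}\label{eq:saving}
 e(G)-r\le\frac{\ell(\ell+z)}2+\frac{k(k+z)}2+\Theta+O(n)\le\frac{p(p+z)}2+O(n).
\end{equation}

Choose $c\ge1$ so that the errors in~\eqref{eq:edges} and~\eqref{eq:saving} are at most $cn$. The hypothesis and~\eqref{eq:edges} imply $(n/2-p)^2>\omega^2+z^2$. But $p-n/2=(\ell-|A|)/2+\omega\le\omega$. Hence $p<n/2$, and $a:=p+z<n/2$. Define $v\in[0,1/2)$ by $v^3n^2=pa/2$. By~\eqref{eq:edges} and the AM--GM inequality,
\[
 \frac{n^2}2-\bigl(e(G)-cn\bigr)\ge p(n-p)+z^2
 =a^2+\frac{pn}2+\frac{pn}2-2pa\ge(3v^2-4v^3)n^2.
\]
Thus $(e(G)-cn)/n^2\le m(v)$. Since $\psi$ is decreasing, $v^3\le\psi((e(G)-cn)/n^2)$, and~\eqref{eq:saving} completes the proof.
\end{proof}

\section{The case of large minimum degree}\label{sec:degree}
Put $\eps=10^{-8}$ and fix a constant $\kappa>0$. In this section $n$ is large in terms of $\kappa$, and implied constants may depend on $\kappa$. We assume that $G$ has a valid coloring with $r$ colors and that
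\begin{equation}\label{eq:standing}
 e(G)>\frac{n^2}4,\qquad\delta(G)\ge\left(\frac12-\eps\right)n,\qquad r\le\frac{n^2}8+\kappa n.
\end{equation}

\begin{proposition}[A cut vertex]\label{prop:cutvertex}
Under~\eqref{eq:standing}, $G$ is the union of two rainbow subgraphs that have exactly one vertex in common.
\end{proposition}

\subsection{A sparse cut}
\begin{lemma}[Linked sets]\label{lem:dense}
Suppose that the vertices of $S$ are pairwise $3$-linked and that $\delta(G[S])\ge9$. Two edges of $G[S]$ conflict if they meet, or if an end of one and an end of the other have a common neighbor outside both edges. In particular, for any set $S$ with $\delta(G[S])\ge|S|/2+9$, the graph $G[S]$ is rainbow.
\end{lemma}
\begin{proof}
For edges $ox,oy$, take two steps from $x$ inside $S\setminus\{o,y\}$ and continue to $y$ by Lemma~\ref{lem:links}(i). For disjoint edges use Lemma~\ref{lem:links}(iii). Under the last hypothesis, all pairs in $S$ are $2$-linked, and hence $3$-linked by Lemma~\ref{lem:links}(ii).
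\end{proof}

The next lemma excludes nearly bipartite graphs. Its second case follows the routing in~\cite[Lemma~8.1]{Shahab}.

\begin{lemma}[No large independent set]\label{lem:bipartite}
Every independent set in $G$ has fewer than $(1/2-5\eps)n$ vertices.
\end{lemma}
\begin{proof}
Suppose that $I$ is an independent set of at least this size. Each vertex of $I$ misses at most $6\eps n$ vertices outside $I$. So at most $6000\eps n$ vertices outside $I$ miss more than $0.001n$ vertices of $I$. We can therefore choose disjoint sets $I_1,I_2$ of size $\lceil0.499n\rceil$ such that each vertex of either set misses at most $0.001n$ vertices of the other. Every vertex of $G$ has at least $0.497n$ neighbors in $I_1\cup I_2$. In the cycles below, letters $a$ denote vertices of $I_1$ and letters $b$ denote vertices of $I_2$. Vertices with subscripts are chosen greedily, each from a set of linear size.

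Suppose that some $v$ has at least $0.02n$ neighbors in each of $I_1,I_2$. There are at least $0.248n^2$ edges between $I_1\setminus\{v\}$ and $I_2\setminus\{v\}$, and at most $(0.2505n+1)^2$ of them avoid $N(v)$. Let $ab,a'b'$ be two of those that meet $N(v)$. If they are disjoint, we may assume by symmetry that $a\in N(v)$, and they lie on a cycle $a\,v\,b_1\,a'\,b'\,a_1\,b$. Otherwise we may assume that $a=a'$, and they lie on a cycle $a\,b\,a_1\,v\,b_1\,a_2\,b'$. Hence $r\ge0.18n^2$, contrary to~\eqref{eq:standing}.

So every vertex has at least $0.477n$ neighbors in one of $I_1,I_2$. Since $G$ is not bipartite, there is an edge $vv'$ whose ends both have this many neighbors in the same set, say $I_2$. The set $D=N(v)\cap N(v')\cap I_2$ has at least $0.45n$ vertices, and at least $0.22n^2$ edges join it to $I_1\setminus\{v,v'\}$. Two such edges $ab,a'b'$ lie on a cycle
\[
 a\,b\,v\,v'\,b'\,a'\,b_1,\qquad a\,b\,v\,v'\,b_1\,a_1\,b',\qquad\text{or}\qquad b\,a\,b_1\,v\,v'\,b_2\,a',
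\]
according as they are disjoint, $a=a'$, or $b=b'$. This again contradicts~\eqref{eq:standing}.
\end{proof}

\begin{lemma}[Sparse cut]\label{lem:cut}
There is a partition $V=V_1\sqcup V_2$ with
\[
 e(V_1,V_2)=O(n),\qquad|V_i|=\frac n2+O(1),\qquad e(V_i)=\frac{n^2}8+O(n).
\]
\end{lemma}
\begin{proof}
We first find a partition with $e(V_1,V_2)=O(n)$ and $|V_i|\le(1/2+2\eps)n$.

Suppose that all pairs of vertices are $3$-linked. Since $\sum_vd(v)^2>n^3/4$, some $w$ has $\sum_{v\in N(w)}d(v)>n^2/4$. Let $V_1=N(w)$. By Lemma~\ref{lem:dense}, the edges of $G-w$ that meet $V_1$ have distinct colors, so
\[
 r+n\ge\frac12\sum_{v\in V_1}d(v)+\frac12e(V_1,V_2).
\]
This and~\eqref{eq:standing} give the required bounds.

Otherwise Lemma~\ref{lem:links}(iv) gives sets $X_1,X_2$ of size at least $(1/2-2\eps)n$ with no edge between them. A vertex in $X_1\cap X_2$ would force $|X_1\cup X_2|\le(1/2+\eps)n$, and then the independent set $X_1\cap X_2$ would violate Lemma~\ref{lem:bipartite}. So $X_1,X_2$ are disjoint. Put each vertex in $V_1$ or $V_2$ according to whether it has more neighbors in $X_1$ or $X_2$, breaking ties arbitrarily. Then $X_i\subseteq V_i$, so $|V_i|\le(1/2+2\eps)n$. Let $T$ be the set of vertices with at least $n/10$ neighbors in both $X_1$ and $X_2$. It avoids $X_1\cup X_2$, so $|T|\le4\eps n$ and $e(V_1,V_2)\ge|T|n/10\ge2|T|^2$.

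A vertex of $V_i$ has at least $0.24n$ neighbors in $X_i$, and at least $0.39n$ if it is not in $T$. Hence each vertex of $V_i\setminus T$ is $2$-linked to all other vertices of $V_i$. By Lemma~\ref{lem:links}(ii), the vertices of $V_i$ are pairwise $3$-linked. Also, a vertex $y\in V_2$ with nine neighbors in $V_1$ is $3$-linked to every $x\in V_1$. To see this, use those nine neighbors if $x\notin T$, and the neighbors of $x$ in $X_2$ if $x\in T$. So Lemma~\ref{lem:dense} applies to the set consisting of $V_1$ and all such $y$.

Ignore the edges inside $T$. Among the remaining edges, let $F_i$ consist of those inside $V_i$. Let $F_0$ consist of those across the cut whose ends both have at least nine neighbors on the opposite side. Any two disjoint edges of $F_0\cup F_1$ have $2$-linked ends: either one of them meets $V_1\setminus T$, or both meet $V_2\setminus T$. So $F_0\cup F_1$ is rainbow, and likewise $F_0\cup F_2$. Therefore
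\[
 2r\ge|F_1|+|F_2|+2|F_0|\ge e(G)+e(V_1,V_2)-|T|^2-16n,
\]
and $e(V_1,V_2)=O(n)$.

In both cases, only $O(1)$ vertices have more than $\eps n$ neighbors across the cut. When these are removed from $V_i$, the rest spans a rainbow graph by Lemma~\ref{lem:dense}. Thus $e(V_i)\le n^2/8+O(n)$. As $e(V_1)+e(V_2)\ge n^2/4-O(n)$, both numbers are $n^2/8+O(n)$. Hence $|V_i|\ge n/2-O(1)$ for both $i$, and the lemma follows.
\end{proof}

\subsection{Edges of equal color}
Call a pair of distinct vertices \emph{missing} if it is a nonedge inside $V_1$ or $V_2$, and \emph{crossing} if it is an edge between them. There are $O(n)$ pairs of either kind. List the numbers of such pairs at the vertices as $s_1\ge s_2\ge\cdots$. Since $\sum_js_j=O(n)$, some $1\le j\le\log n$ has $js_j=O(n/\log\log n)$. Let $C$ now denote the first $j$ vertices in the list, and put $s=s_j+1$ and $Y_i=V_i\setminus C$. Then
\[
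 1\le|C|\le\log n,\qquad|C|s=o(n),
\]
and each vertex outside $C$ lies in fewer than $s$ missing or crossing pairs.

By Lemma~\ref{lem:dense}, both $G[Y_1]$ and $G[Y_2]$ are rainbow. A \emph{couple} consists of an edge of $G[Y_1]$ and an edge of $G[Y_2]$ of the same color. Each edge lies in at most one couple, and no $C_7$ contains both edges of a couple. Let $\cP$ be the set of couples, and let $k(v)$ be the number of couples containing $v$. Since $|\cP|\ge e(Y_1)+e(Y_2)-r$, we have
\begin{equation}\label{eq:couples}
 |\cP|=\frac{n^2}8+O(|C|n),\qquad k(v)\le\frac n2+O(1),\qquad
 \sum_{v\in V}\left|k(v)-\frac n2\right|=O(|C|n).
\end{equation}

\begin{lemma}[Crossing pairs force missing pairs]\label{lem:crossing}
If $G-C$ has $M_1$ crossing pairs and $M_0$ missing pairs, then $M_1\le M_0+o(n)$.
\end{lemma}
\begin{proof}
We may assume that $M_1>0$. Consider triples $(P,b,w)$, where $P$ is a couple, $b$ is one of its vertices, and $bw$ is a crossing pair in $G-C$. By~\eqref{eq:couples}, there are at least $nM_1-O(|C|ns)=nM_1-o(n^2)$ triples. Write $P=\{aa',bb'\}$. Call the triple \emph{ordinary} if $w$ is not a vertex of $P$, is not adjacent to $b'$, and is not adjacent to both $a$ and $a'$. An ordinary triple is determined by $P$ and $w$, and $w$ forms a missing pair with a vertex of $P$. So there are at most $(n/2+O(1))\,2M_0=nM_0+O(n)$ ordinary triples. It remains to show that only $O(sn)$ triples are not ordinary. By symmetry we count those with $b\in Y_2$.

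Let $y\in Y_2$ have the largest number $q$ of neighbors in $Y_1$, and let $x$ be one of them. Each couple lies in at most $2q\le2s$ of our triples. We discard the triples of the following kinds, $O(sn)$ in all:
\begin{enumerate}
\item $b'$ is adjacent to $w$ or is not adjacent to $y$ (there are $O(n)$ choices for $bw$, and then $O(s)$ for $b'$);
\item $P$ contains $x$ or $y$ (there are $O(n)$ choices for $P$);
\item $w=x$ (there are at most $s$ choices for $b$ and $n$ for $b'$).
\end{enumerate}
Take a remaining triple that is not ordinary. If $w$ is a vertex of $P$, say $w=a'$, choose a common neighbor $a_1\ne a'$ of $x$ and $a$ in $Y_1$. Then $a\,a'\,b\,b'\,y\,x\,a_1$ is a $C_7$ through the couple, which is impossible. So $w$ lies outside $P$ and is adjacent to $a$ and $a'$.

The set $S=(N(y)\cap Y_1)\setminus\{w,a,a'\}$ contains $x$, so $|S|\ge\max\{1,q-3\}\ge q/4$. If $x'\in S$ were adjacent to $a$, we would have the cycle $a\,a'\,w\,b\,b'\,y\,x'$. So $a$ has no neighbor in $S$, and similarly neither has $a'$. Thus $a$ is one of at most $s$ nonneighbors of $x$ in $Y_1$, and $a'$ is one of the $O(n/q)$ vertices that lie in at least $q/4$ missing pairs. This leaves $O(sn/q)$ couples, and hence $O(sn)$ triples.
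\end{proof}

The final count refines the idea of the root-incidence budget in~\cite[Lemma~3.1]{Shahab}.

\begin{proof}[Proof of Proposition~\ref{prop:cutvertex}]
Since $|Y_i|=n/2+O(|C|)$, Lemma~\ref{lem:crossing} gives
\[
 \frac{n^2}4<e(G)\le\binom{|Y_1|}2+\binom{|Y_2|}2+\sum_{w\in C}d(w)+o(n)
 =\frac{n^2}4-\frac n2+\sum_{w\in C}\left(d(w)-\frac n2\right)+o(n).
\]
Let $C'$ be the set of vertices of $C$ with neighbors in both $Y_1$ and $Y_2$. The other vertices of $C$ have degree at most $n/2+O(|C|)$, so
\begin{equation}\label{eq:excess}
 \sum_{w\in C'}\left(d(w)-\frac n2\right)\ge\frac n2-o(n).
\end{equation}

We claim that $|C'|=1$. It is nonzero by~\eqref{eq:excess}; suppose that $|C'|\ge2$. Let $h_w(P)$ be the number of neighbors of $w$ among the four vertices of $P$. By~\eqref{eq:couples},
\[
 \sum_{P\in\cP}\bigl(h_w(P)-2\bigr)=\sum_{v\in N(w)}k(v)-2|\cP|=\frac n2\left(d(w)-\frac n2\right)+O(|C|n).
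\]
Together with~\eqref{eq:excess}, this gives
\begin{equation}\label{eq:budget}
 \sum_{P\in\cP}\sum_{w\in C'}\bigl(h_w(P)-2\bigr)\ge\frac{n^2}4-o(n^2).
\end{equation}
For each $w\in C'$ fix neighbors $x_w\in Y_1$ and $y_w\in Y_2$. Write a couple as $P=\{aa',bb'\}$ with $a,a'\in Y_1$. Call $w$ \emph{active} for $P$ if $x_w$ is adjacent to $a,a'$ and $y_w$ is adjacent to $b,b'$. Each $w$ is inactive for $O(sn)$ couples. So the inactive terms contribute $o(n^2)$ to~\eqref{eq:budget}, and all but $o(n^2)$ couples have at least two active vertices.

Let $w,w'$ be distinct active vertices for $P$. At most two of $wa,wb,w'a',w'b'$ are edges. Otherwise, by symmetry, $wa$, $wb$, and $w'a'$ are edges, and $a\,w\,b\,b'\,y_{w'}\,w'\,a'$ is a $C_7$ through the couple. The same holds for $wa',wb',w'a,w'b$, so $h_w(P)+h_{w'}(P)\le4$. Hence the active terms of a couple have nonpositive sum if there are at least two of them, and sum at most two otherwise. This contradicts~\eqref{eq:budget} and proves the claim.

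Let $C'=\{w\}$. By~\eqref{eq:excess}, $d(w)=n-o(n)$. Each other vertex of $C$ has neighbors in exactly one $Y_i$. Add it to that set, and call the resulting sets $Y_1',Y_2'$. Every vertex of $Y_i'$ misses at most $2\eps n$ vertices of $Y_i$. Suppose that $xy$ is an edge with $x\in Y_1'$ and $y\in Y_2'$. By~\eqref{eq:couples}, all but $3\eps n^2$ couples have $a,a'\in N(x)\cap N(w)$ and $b,b'\in N(y)\cap N(w)$. Any such couple lies on the cycle $a\,w\,b\,b'\,y\,x\,a'$, a contradiction. Therefore $G$ is the union of $G[Y_1'\cup\{w\}]$ and $G[Y_2'\cup\{w\}]$, and both are rainbow by Lemma~\ref{lem:dense}.
\end{proof}

\section{Peeling and the upper bounds}\label{sec:completion}
Put $s=\sqrt{m(u)-1/4}=(1/2-u)\sqrt{1+4u}$. Regarded as a function of $s\in[0,1/2]$, $\psi$ has derivative $-\frac12u\sqrt{1+4u}$. It is therefore convex, and it takes the values $1/8$ and $0$ at the endpoints. Thus, for $s,s'\in[0,1/2]$,
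\begin{equation}\label{eq:psi}
 \psi\left(\tfrac14+s^2\right)\le\frac18-\frac s4,\qquad
 \left|\psi\left(\tfrac14+s^2\right)-\psi\left(\tfrac14+s'^2\right)\right|\le\frac{\sqrt3}4|s-s'|.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:twocliques}
 \binom a2+\binom b2=\frac{N^2-1+(a-b)^2}4\qquad(a+b=N+1).
\end{equation}

\subsection{The lower bounds}
\begin{proof}[Lower bound in Theorem~\ref{thm:exact}]
Let $G$ have $\lfloor n^2/4\rfloor+1$ edges and a valid coloring with $r$ colors. We may assume that $r\le n^2/8+n$. With $c$ from Theorem~\ref{thm:density} and $\eps=10^{-8}$, put $j_0=\lceil4c/\eps\rceil$. Repeatedly delete a vertex whose degree is less than $1/2-\eps$ times the current order. Stop when there is no such vertex or when $j_0$ vertices have been deleted. Let $H$ be the resulting graph, of order $N=n-j$, and put $t=e(H)-N^2/4$.

A deletion at order $n'$ raises the surplus by more than $\eps n'-1/4\ge\eps n/2$. So $t>j\eps n/2$. Also $r\le N^2/8+\kappa N$ for an absolute constant $\kappa$. If $j=j_0$, then $t>2cN$, and Theorem~\ref{thm:density} with~\eqref{eq:psi} gives $r\ge N^2/8+N\sqrt{cN}/4$. This is impossible for large $n$.

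So $j<j_0$, and Proposition~\ref{prop:cutvertex} applies to $H$. Let its two rainbow subgraphs have orders $a\ge b$. Then $r\ge e(H)-\binom b2$, and~\eqref{eq:twocliques} gives $(a-b)^2\ge4t+1$, that is,
\[
 b\le\frac{N+1-\sqrt{4t+1}}2.
\]
If $j\ge1$, then $t>\eps N/2$, and $r-N^2/8$ is at least a positive constant times $N^{3/2}$. This is again impossible. Hence $H=G$. Since $t>0$, we have $b<n/2$, and so $b\le\lceil n/2\rceil-1$.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
Put $t=e-n^2/4$. If $t>cn$, apply Theorem~\ref{thm:density} to a graph with exactly $e$ edges. By~\eqref{eq:psi}, the resulting bound differs from $e-\psi(e/n^2)n^2$ by at most
\[
 cn+n\bigl(\sqrt t-\sqrt{t-cn}\bigr)=O\bigl(n^2/\sqrt{t+n}\bigr).
\]
If $t\le cn$, then $e-\psi(e/n^2)n^2=n^2/8+O(n^{3/2})$ by~\eqref{eq:psi}. For large $n$, the lower bound in Theorem~\ref{thm:exact} and monotonicity in $e$ give $f(n,e,C_7)\ge n^2/8$.
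\end{proof}

\subsection{The constructions}
\begin{proof}[Upper bound in Theorem~\ref{thm:exact}]
Take cliques of orders $a=\lfloor n/2\rfloor+2$ and $b=\lceil n/2\rceil-1$ with one common vertex. By~\eqref{eq:twocliques} they have more than $n^2/4$ edges. Delete edges from the larger clique until exactly $\lfloor n^2/4\rfloor+1$ remain. Color the larger part injectively, and color the smaller clique injectively with some of the same colors. No cycle uses edges of both parts, so the coloring is valid. It has $\lfloor n^2/4\rfloor+1-\binom b2$ colors.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
Choose $u\in[0,1/2]$ with $m(u)=\min\{1/2,(e+2n)/n^2\}$. Put $a=\lfloor un\rfloor$ and $x=\lfloor u^2n\rfloor$, so that $2x\le a\le n/2$. Take five disjoint cliques
\[
 X_1,\ Y_1,\ Z,\ Y_2,\ X_2\qquad\text{of orders}\qquad x,\ a-x,\ n-2a,\ a-x,\ x,
\]
and join consecutive cliques completely. The resulting graph $G$ has
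\[
 e(G)=\binom n2-a^2-2x(n-2a)=m(u)n^2+O(n)
\]
edges, and more precisely $e(G)\ge m(u)n^2-3n/2$. If $u=0$, then $G$ is complete. In either case $e\le e(G)\le e+O(n)$.

Pair the edges between $X_1$ and $Y_1$ bijectively with those between $X_2$ and $Y_2$. Pair the edges inside $X_1$ with distinct edges inside $Y_2$, and the edges inside $X_2$ with distinct edges inside $Y_1$. This is possible because $a-x\ge x$. Give each pair its own color and each unpaired edge its own color.

A cycle through a pair of the first kind visits $X_1$ and $X_2$, which are at distance at least four. In any other pair, each end of one edge is at distance at least three from each end of the other. So every cycle through a pair has length at least eight, and the coloring is valid. The number of pairs is
\[
 x(a-x)+2\binom x2=x(a-1)=u^3n^2+O(n).
\]
Hence $f(n,e,C_7)\le e-\psi(m(u))n^2+O(n)$. With $t=e-n^2/4$, \eqref{eq:psi} shows that replacing $m(u)$ by $e/n^2$ changes this bound by at most $n(\sqrt{t+2n}-\sqrt t)=O(n^2/\sqrt{t+n})$.
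\end{proof}

\end{document}
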